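# A short proof of the trace formula for higher-order differential operators perturbed by a measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galkovskii and Nazarov computed the regularized trace of a Birkhoff regular operator of order $n\ge3$ perturbed by a finite complex measure. They found that for even $n$ an atom at the midpoint of the segment contributes an extra term. We give a short self-contained proof of their formulas, including the value of this term. It uses no earlier trace formula, no equiconvergence theorem and no operator traces. For even $n$ it also weakens the hypothesis: the endpoints need only be Lebesgue points of the measure.

## 1. Introduction

Let $L$ be the operator on $[0,1]$ generated by
$$\mathcal Ly=(-i)^ny^{(n)}+\sum_{k=0}^{n-2}p_ky^{(k)},\qquad p_k\in L^1(0,1),$$
and by normalized, Birkhoff regular boundary conditions
$$U_jy=(P_j(D)y)(0)+(Q_j(D)y)(1)=0,\qquad j=0,\dots,n-1 .$$
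Here $D=d/dx$, the polynomials $P_j,Q_j$ have degree less than $n$, and all coefficients are complex. Let $q$ be a finite complex measure with no atoms at $0$ and $1$. As usual, we subtract a constant and assume $q([0,1])=0$. The regularized trace is the sum of the series
$$\sum_N\big(\lambda_N(q)-\lambda_N\big),\tag{1}$$
where $\lambda_N(q)$ and $\lambda_N$ are the eigenvalues of $L+q$ and $L$.

**Known results.** The first formula for (1), with $n=2$, is due to Gelfand and Levitan [GL]. Shevchenko [Sh] treated arbitrary $n$ with $p_k=0$ and smooth $q$. Nazarov, Stolyarov and Zatitskiy [NSZ] treated general $L$ and integrable $q$ whose averages near the endpoints have bounded variation. For measures and $n=2$, Savchuk and Shkalikov [SS] found a term quadratic in the atoms, and [GN1] extended this to all regular boundary conditions.

The best result for $n\ge3$ is that of Galkovskii and Nazarov [GN2, Theorems 1.1–1.3]. The formula of [NSZ] remains true for measures if $n$ is odd. If $n$ is even, it acquires an explicit multiple of $q(\{1/2\})$.

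The only proof known to me is spread over three papers. It uses the trace formula and the uniform equiconvergence theorem of [NSZ], and a reduction by operator traces from [GN1]. For even $n$, [GN2] then expands four oscillating terms into five integrals each, treats three configurations of the spectrum separately, and computes the new coefficient by a further argument.

**What is new.** We replace this whole chain by four lemmas.

- The Green function is written in decaying exponentials, and Jacobi's formula makes the problem linear in $q$ (Lemmas 1 and 2).
- One integration by parts gives the endpoint terms and settles odd $n$ (Lemma 3).
- For even $n$ a single explicit kernel remains. Its quasi-periodicity gives a bound of Fejér type, which covers all configurations of the spectrum and isolates the midpoint term (Lemma 4). This bound also allows the weaker hypothesis (4) below.

**Borrowed ideas.** Contour integration and the a priori estimate in Lemma 2 are used as in [NSZ]. Integrating by parts against the distribution function of $q$, subtracting a smooth function, and averaging even and odd partial sums all appear in [GN1, GN2]. The form of the Green function is familiar from quantum graphs [KPS]. The variational formula (10) is classical. The last step of Lemma 4 is Lebesgue's argument for Fejér means [Z, Ch. III].

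## 2. The result

Put $\mathcal Q(x)=q([0,x])$ and $h=q(\{1/2\})$. Write $q_0=\mathcal Q'(0)$ and $q_1=\mathcal Q'(1)$ when these derivatives exist.

**Endpoint coefficients.** Let $d_j=\max(\deg P_j,\deg Q_j)$, and let $a_j,b_j$ be the coefficients of degree $d_j$ in $P_j,Q_j$. Let $\rho=e^{2\pi i/n}$. The indices $\omega,\alpha,\beta$ always run over the $n$-th roots of unity. Define the columns
$$\mathbf a_\omega=(a_j\omega^{d_j})_j,\qquad \mathbf b_\omega=(b_j\omega^{d_j})_j .$$

For $z\neq0$ put $\sigma_\omega=1$ if $0\le\arg(\omega z)<\pi$, and $\sigma_\omega=-1$ otherwise. These signs change only across the *critical rays* $\arg z\in\frac\pi n\mathbb Z$. Let $W,V$ be the matrices with columns
$$(W_\omega,V_\omega)=\begin{cases}(\mathbf a_\omega,\mathbf b_\omega),&\sigma_\omega=1,\\ (\mathbf b_\omega,\mathbf a_\omega),&\sigma_\omega=-1.\end{cases}$$
Birkhoff regularity says that $\det W\ne0$ for every $z$ [N, Ch. II, §4]. Put
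$$A=\sum_{\sigma_\beta=1,\ \sigma_\alpha=-1}\frac{\alpha\,(W^{-1}V)_{\beta\alpha}}{\beta-\alpha},\qquad
B=\sum_{\sigma_\beta=-1,\ \sigma_\alpha=1}\frac{\alpha\,(W^{-1}V)_{\beta\alpha}}{\beta-\alpha}.$$
Replacing $z$ by $\rho z$ rotates the indices and rescales the rows of $W$ and $V$, so it does not change $A$ and $B$. Let $A_\kappa,B_\kappa$ be their values for $(\kappa-1)\pi/n<\arg z<\kappa\pi/n$, and set
$$\mathcal E=\frac{(A_1+A_2)\,q_0+(B_1+B_2)\,q_1}{2n}.$$

**Birkhoff polynomials.** For $\eta\in\{1,e^{i\pi/n}\}$ take $W,V$ at $z=\eta$. Let $\chi_\eta(\xi)$ be the determinant with columns $W_\omega+\xi V_\omega$ if $\omega\eta=\pm1$, and $W_\omega$ otherwise. Let $r$ be the number of columns of the first kind. The coefficients of $\xi^0$ and $\xi^r$ are the values of $\det W$ on the two sides of the ray through $\eta$, so they are nonzero.

For odd $n$, both polynomials are linear. For even $n$, $\chi_1$ is quadratic and the other is constant. In either case there are two roots $\xi_j=e^{i\theta_j}$ in all, each belonging to a direction $\eta_j$. Choose their numbering, the $\theta_j$, and a real $R_0$ so that
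$$R_0<\operatorname{Re}\theta_1\le\operatorname{Re}\theta_2<R_0+2\pi.\tag{2}$$
Put $R_\ell=R_0+2\pi\ell$ and $z_{\ell,j}=\eta_j(\theta_j+2\pi\ell)$.

For even $n$, let $[\mathbf u,\mathbf v]$ denote $\det W$ at $z=1$, with the columns $\omega=1$ and $\omega=-1$ replaced by $\mathbf u$ and $\mathbf v$. Then
$$\chi(\xi):=\chi_1(\xi)=[\mathbf a_1+\xi\mathbf b_1,\ \mathbf b_{-1}+\xi\mathbf a_{-1}]=\mu(\xi-\xi_1)(\xi-\xi_2),$$
where $\mu=[\mathbf b_1,\mathbf a_{-1}]$. Define
$$\mu_+=[\mathbf a_1,\mathbf b_1],\qquad \mu_-=[\mathbf a_{-1},\mathbf b_{-1}],\qquad \mathfrak c=i\,\frac{\mu_++\mu_-}{\mu}.\tag{3}$$

**Order of summation.** Lemmas 1 and 2 recover Birkhoff's description of the spectrum. Apart from equally many initial ones, the eigenvalues of both $L$ and $L+q$ are $(z_{\ell,j}+o(1))^n$, $j=1,2$. For both operators we list them in the order $(\ell,1),(\ell,2),(\ell+1,1),\dots$.

If $\operatorname{Re}\theta_1<\operatorname{Re}\theta_2$, this is the order of increasing modulus. Otherwise either numbering of the roots is allowed, and the asymptotic tie is broken in the same way for both operators, as it is by the contours in [GN2, Remarks 1 and 2].

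**Theorem.**

**(a)** *Let $n\ge3$ be odd and let $\mathcal Q$ be differentiable at $0$ and $1$. Then (1) converges to $\mathcal E$.*

**(b)** *Let $n\ge4$ be even, and suppose that $0$ and $1$ are Lebesgue points of $q$:*
$$|q-q_0\,dx|([0,t])+|q-q_1\,dx|([1-t,1])=o(t),\qquad t\to0.\tag{4}$$
*If $\xi_1=\xi_2$, bracket the terms $(\ell,1)$ and $(\ell,2)$ together. Then (1) is $(C,1)$-summable to*
$$\mathcal E+\frac h{2\pi}\,\mathfrak C,\qquad
\mathfrak C=\begin{cases}\mathfrak c\,\dfrac{i(\theta_2-\theta_1-\pi)}{\xi_1-\xi_2},&\xi_1\ne\xi_2,\\[2mm] -\mathfrak c/\xi_1,&\xi_1=\xi_2.\end{cases}$$

**Comparison with [GN2].** This contains Theorems 1.1–1.3 of that paper.

1. The sums $A_1+A_2$ and $B_1+B_2$ are the traces in [NSZ, Theorem 2], written out. They are called $\operatorname{tr}\mathbb A$ and $\operatorname{tr}\mathbb B$ in [GN2].
2. In the notation of [GN2], $\mu_+=\mathfrak m_{1,k+1}$, $\mu_-=-\mathfrak m_{k+1,1}$ and $\mu=\mathfrak m_2=-\rho^\varkappa\mathfrak m$. So $\mathfrak c$ is the same constant.
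3. By (2), $i(\theta_2-\theta_1-\pi)$ is the principal value $\operatorname{Log}(-\xi_2/\xi_1)$ unless $\xi_2/\xi_1>0$. In that case the two numberings give the two values in [GN2, Remark 2].
4. For even $n$, [GN2] assumes that $\psi=\mathcal Q(x)/x$ and $\mathcal Q(x)/(x-1)$ have bounded variation. This implies (4). Indeed, $q-q_0dx=(\psi-q_0)dx+x\,d\psi$ has variation at most $2t\operatorname{Var}_{(0,t]}\psi=o(t)$ on $[0,t]$, and similarly at $1$. The converse fails for $\sum_{m\ge2}m^{-1}2^{-m}\delta_{2^{-m}}$ minus its mean.
5. As in [GN2], the constants are computed on $[0,1]$. Rescaling gives the result on $[a,b]$, with $h/(b-a)$ in place of $h$.

**Basic facts used.** Equations with measures are understood in the sense of distributions on $(0,1)$, with $y\in C^{n-2}[0,1]$ and $y^{(n-1)}$ of bounded variation. The Cauchy problem is a Volterra equation, solved by successive approximations. This gives existence, uniqueness, analytic dependence on parameters, and variation of constants. If $Y$ is the row of fundamental solutions normalized at $0$, the eigenvalues, with multiplicity, are the zeros of the entire function $\det UY$.

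## 3. The Green function

Write $\lambda=z^n$ with $z$ in the sector
$$\Pi=\{-\pi/2n\le\arg z\le3\pi/2n\}.$$
Fix $\varepsilon>0$ so small that the closed $\varepsilon$-discs about $\theta_1,\theta_2$ lie in the strip $R_0<\operatorname{Re}\theta<R_0+2\pi$ and are disjoint or equal. Let $Z$ be the set of sufficiently large $z\in\Pi$ outside the discs $|z-z_{\ell,j}|<\varepsilon$. For large $\ell$, it contains the counterclockwise contours
$$\Gamma_\ell=\{z\in\Pi:|z|=R_\ell\},\qquad \gamma_{\ell,j}=\{|z-z_{\ell,j}|=\varepsilon\}.$$
Their images in the $\lambda$-plane are simple closed curves.

Call a function $f$ on $Z$ *negligible* if $zf(z)$ is bounded and tends to $0$ along each noncritical ray. Its integrals over $\Gamma_\ell$ tend to $0$ by dominated convergence, and those over $\gamma_{\ell,j}$ are $O(1/\ell)$.

Put $\hat x=\min(x,1-x)$, $E=\operatorname{diag}(e^{i\sigma_\omega\omega z})$, and
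$$(u_\omega(x),v_\omega(x))=\begin{cases}(e^{i\omega zx},\ e^{i\omega z(1-x)}),&\sigma_\omega=1,\\ (e^{i\omega z(x-1)},\ e^{-i\omega zx}),&\sigma_\omega=-1.\end{cases}$$
Then $\|E\|\le1$ and
$$|u_\omega(x)|,\ |v_\omega(x)|\le e^{-|\operatorname{Im}\omega z|\,\hat x}.\tag{5}$$
Let $L^\circ$ be the operator $L$ with all $p_k=0$.

**Lemma 1.** *For $z\in Z$, the operator $L^\circ-z^n$ has a Green function $G^\circ$, given by*
$$-inz^{n-1}G^\circ(x,s)=g(x-s)-\sum_{\alpha,\beta}\sigma_\alpha\alpha\,T_{\beta\alpha}\,u_\beta(x)v_\alpha(s),\tag{6}$$
*where*
$$g(x)=\sum_{\sigma_\omega=\operatorname{sgn}x}\sigma_\omega\omega e^{i\omega zx},\qquad T=(W+VE)^{-1}V+O(1/z).$$
*Moreover, $|\det(W+VE)|\ge c>0$ on $Z$, so $T$ is bounded. For large $\ell$, the image of $\gamma_{\ell,j}$ encloses exactly one eigenvalue of $L^\circ$, or two if $z_{\ell,1}=z_{\ell,2}$.*

*Proof.* Write $z=\eta\zeta$ with $\eta\in\{1,e^{i\pi/n}\}$ and $|\arg\zeta|\le\pi/2n$. If $\omega\eta\ne\pm1$, then $\sigma_\omega$ is the same as at $\eta$, and $E_{\omega\omega}$ is exponentially small. If $\omega\eta=\pm1$, then $E_{\omega\omega}=e^{i\zeta}$ for $\operatorname{Im}\zeta\ge0$, while for $\operatorname{Im}\zeta<0$ the sign $\sigma_\omega$ flips and $E_{\omega\omega}=e^{-i\zeta}$.

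Thus, up to an exponentially small error, $\det(W+VE)$ equals $\chi_\eta(e^{i\zeta})$ or $e^{-ir\zeta}\chi_\eta(e^{i\zeta})$, respectively. Periodicity and the nonzero limits as $\operatorname{Im}\zeta\to\pm\infty$ give
$$|\chi_\eta(e^{i\zeta})|\ge c\max(1,|e^{i\zeta}|)^r\tag{7}$$
whenever $\zeta$ is at distance at least $\varepsilon$ from the zeros. This proves the lower bound.

Divide $U_j$ by $(iz)^{d_j}$. Define $\tilde W,\tilde V$ like $W,V$, using the columns $((iz)^{-d_j}P_j(i\omega z))_j$ and $((iz)^{-d_j}Q_j(i\omega z))_j$ in place of $\mathbf a_\omega$ and $\mathbf b_\omega$. They differ from $W,V$ by $O(1/z)$. The vectors $Uu_\omega$ are the columns of $M=\tilde W+\tilde VE$, which is therefore invertible on $Z$.

Since $\sum_\omega\omega^k=0$ for $0<k<n$, the function $ig/(nz^{n-1})$ is a fundamental solution of $(-i)^nD^n-z^n$. Also
$$Ug(\cdot-s)=\sum_\alpha\sigma_\alpha\alpha\,v_\alpha(s)\tilde V_\alpha .$$
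Hence (6), with $T=M^{-1}\tilde V$, satisfies the boundary conditions.

Finally, in the disc about $z_{\ell,j}$, freeze the signs at their values at $\eta_j$. Then $\det M$ is the characteristic determinant times a nonvanishing analytic factor, and it equals $\chi_{\eta_j}(e^{i\zeta})+O(1/z)$. Rouché's theorem gives the count. ∎

## 4. Reduction to a linear problem

Let $\gamma$ be $\Gamma_\ell$ or $\gamma_{\ell,j}$. Denote by $\mathcal S(\gamma)$ the sum of the eigenvalues of $L+q$ inside the image of $\gamma$, minus the same sum for $L$. Put
$$F(z)=\sum_{\alpha,\beta}\sigma_\alpha\alpha\,T_{\beta\alpha}I_{\beta\alpha},\qquad I_{\beta\alpha}=\int u_\beta v_\alpha\,dq .$$

**Lemma 2.** *Neither $L$ nor $L+q$ has an eigenvalue $z^n$ with $z\in Z$. Both have as many eigenvalues as $L^\circ$ inside the image of $\gamma$, and*
$$\mathcal S(\gamma)=\frac1{2\pi}\int_\gamma F(z)\,dz+o(1),\qquad\ell\to\infty.\tag{8}$$

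*Proof.* For $\tau,t\in[0,1]$ put
$$\mathcal Py=\tau\sum_kp_ky^{(k)}dx+t\,y\,q,\qquad \|y\|=\max_{0\le k\le n-2}|z|^{-k}\sup|y^{(k)}| .$$
The measure $\mathcal Py$ has variation at most $C|z|^{n-2}\|y\|$. By (6), $\|G^\circ(\cdot,s)\|\le C|z|^{1-n}$.

Let $f$ be a finite measure on $(0,1)$. Any solution of $(L^\circ+\mathcal P-z^n)y=f$ satisfies
$$y=\int G^\circ(\cdot,s)\,(f-\mathcal Py)(ds).\tag{9}$$
The term with $\mathcal P$ has norm $O(1/z)\|y\|$. Hence $\|y\|\le C|z|^{1-n}|f|((0,1))$ on $Z$. Taking $f=0$ shows that $z^n$ is not an eigenvalue for any $\tau,t$. By the argument principle, the number of enclosed eigenvalues does not depend on $\tau,t$.

Now let $\tau=1$, and let $G_t$ be the Green function of $L+tq-z^n$. Taking $f=\delta_x$ in (9) gives, uniformly in $t$,
$$|z|^n\,|G_t(x,x)-G^\circ(x,x)|\le C\int_0^1|z^{n-1}G^\circ(x,s)|\sum_k|p_k(s)|\,ds+C|z|^{2-n}.$$
By (5) and (6), $z^{n-1}G^\circ(x,s)$ is bounded, and it tends to $0$ along noncritical rays if $s\ne0,x,1$. Since $n\ge3$, the right side is also bounded and tends to $0$ along these rays. Integrate against $q$, which annihilates the constant $g(0)$. By dominated convergence,
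$$\varphi(\lambda):=\int_0^1\!\!\int G_t(x,x)\,q(dx)\,dt\quad\text{satisfies}\quad nz^{n-1}\varphi(z^n)=-iF(z)+\text{negligible}.$$

It remains to identify $\varphi$. Let $Y$ be the normalized fundamental row for $\mathcal L+tq-\lambda$, and put $\Delta_t=\det UY$. Let $H(\cdot,s)$ be the solution with right side $\delta_s$ that vanishes on $[0,s]$. Then
$$\partial_tY=-\int H(\cdot,s)Y(s)\,q(ds),\qquad G_t(x,s)=H(x,s)-Y(x)(UY)^{-1}UH(\cdot,s).$$
Since $H(s,s)=0$, Jacobi's formula gives
$$\frac{\partial_t\Delta_t}{\Delta_t}=\operatorname{tr}\big((UY)^{-1}U\partial_tY\big)=\int G_t(s,s)\,q(ds).\tag{10}$$
So $\varphi$ is a single-valued branch of $\log(\Delta_1/\Delta_0)$ near the image of $\gamma$. Therefore
$$\mathcal S(\gamma)=\frac1{2\pi i}\oint\lambda\,\varphi'(\lambda)\,d\lambda=-\frac1{2\pi i}\oint\varphi(\lambda)\,d\lambda,$$
and (8) follows. ∎

Since $\varepsilon$ can be arbitrarily small, the description of the spectrum in Section 2 is now proved. The partial sums of (1) eventually alternate between
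$$\mathcal S(\Gamma_\ell)\qquad\text{and}\qquad\mathcal S(\Gamma_\ell)+\mathcal S(\gamma_{\ell,1}).\tag{11}$$
For the bracketed series only the first kind occurs.

## 5. The endpoint terms and odd order

**Lemma 3.** *Let $\mathcal Q$ be differentiable at $0$ and $1$. Along each noncritical ray,*
$$\sigma_\alpha zI_{\beta\alpha}\longrightarrow\begin{cases}-iq_0/(\beta-\alpha),&\sigma_\beta=1,\ \sigma_\alpha=-1,\\ -iq_1/(\beta-\alpha),&\sigma_\beta=-1,\ \sigma_\alpha=1,\\ 0,&\sigma_\beta=\sigma_\alpha.\end{cases}$$
*Moreover, $zI_{\beta\alpha}$ is bounded on $Z$, except possibly when $n$ is even and $\{\alpha,\beta\}=\{1,-1\}$.*

*Proof.* We have $\mathcal Q(0)=\mathcal Q(1)=0$ and $|\mathcal Q(x)|\le C\hat x$. Integration by parts gives
$$zI_{\beta\alpha}=-i(\beta-\alpha)z^2\int_0^1\mathcal Q\,u_\beta v_\alpha\,dx.\tag{12}$$
This vanishes if $\alpha=\beta$. If $\alpha\neq\beta$, then $\alpha z$ and $\beta z$ can both be real for a nonzero $z\in\Pi$ only in the excepted case. In all other cases $|\operatorname{Im}\alpha z|+|\operatorname{Im}\beta z|\ge c|z|$ on $\Pi$. Then (5) bounds (12) by
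$$C|z|^2\int_0^1\hat x\,e^{-c|z|\hat x}dx\le C'.$$

Now fix a noncritical ray. If $\sigma_\alpha=\sigma_\beta$, then $u_\beta v_\alpha$ is exponentially small, uniformly in $x$.

If $\sigma_\beta=1$ and $\sigma_\alpha=-1$, then $u_\beta v_\alpha=e^{-wx}$, where $w=-i(\beta-\alpha)z$ runs along a ray in the open right half-plane. Thus (12) equals
$$\frac zw\cdot w^2\int_0^1\mathcal Q(x)e^{-wx}dx .$$
By the substitution $x=y/|w|$ and dominated convergence, this tends to $q_0z/w=iq_0/(\beta-\alpha)$.

In the remaining case $u_\beta v_\alpha=e^{-w(1-x)}$ with $w=i(\beta-\alpha)z$, and $\mathcal Q(1-y)=-q_1y+o(y)$. The same argument gives the limit $q_1z/w=-iq_1/(\beta-\alpha)$. ∎

Along noncritical rays $E\to0$, so $T\to W^{-1}V$. Lemma 3 then gives $zF(z)\to-i(Aq_0+Bq_1)$. Each of the pairs $(A_1,B_1)$ and $(A_2,B_2)$ occurs on a total angle $\pi/n$ of $\Pi$. By dominated convergence, **if $zF$ is bounded on $Z$**, then
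$$\frac1{2\pi}\int_{\Gamma_\ell}F\,dz\to\mathcal E,\qquad\int_{\gamma_{\ell,j}}F\,dz\to0.\tag{13}$$

For odd $n$, Lemma 3 shows that $zF$ is bounded. Together with (8) and (11), this proves part (a). ∎

## 6. The midpoint term and even order

Let $n\ge4$ be even and assume (4). Choose a polynomial $f$ with $f(0)=q_0$, $f(1)=q_1$ and $\int_0^1f=0$. For the measure $f\,dx$, integration by parts gives $I_{\beta\alpha}=O(1/z)$ for all $\alpha\ne\beta$, so (13) applies to it.

Since $F$ is linear in $q$, it remains to compute the contribution of $\nu=q-f\,dx$. This measure has the atom $h$ at $1/2$, and (4) gives
$$m(t):=|\nu|(\{\hat x\le t\})=o(t).\tag{14}$$
Let $F_\nu$ be the corresponding function $F$. By Lemma 3, all its terms are negligible except possibly the two with $\{\alpha,\beta\}=\{1,-1\}$.

We compute these two by Cramer's rule. Put $\xi=e^{iz}$. For $\omega\ne\pm1$, the sign $\sigma_\omega$ is constant on $\Pi$ and $E_{\omega\omega}$ is exponentially small.

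If $\operatorname{Im}z\ge0$, the columns $1$ and $-1$ of $W+VE$ are $\mathbf a_1+\xi\mathbf b_1$ and $\mathbf b_{-1}+\xi\mathbf a_{-1}$, while $V_1=\mathbf b_1$ and $V_{-1}=\mathbf a_{-1}$. Hence
$$T_{1,-1}=\frac{\mu_-}{\chi(\xi)}+O(1/z),\qquad T_{-1,1}=\frac{\mu_+}{\chi(\xi)}+O(1/z).$$
Also $u_1v_{-1}=e^{2izx}$, $u_{-1}v_1=e^{2iz(1-x)}$, and $\sigma_\alpha\alpha=1$ for $\alpha=\pm1$.

If $\operatorname{Im}z<0$, the two columns are divided by $\xi$, while $V_1=\mathbf a_1$ and $V_{-1}=\mathbf b_{-1}$. This multiplies the two main terms of $T$ by $-\xi^2$. The products $u_\beta v_\alpha$ are multiplied by $\xi^{-2}$, and $\sigma_\alpha\alpha$ by $-1$. These three changes cancel.

The errors $O(1/z)$ contribute negligibly, because by (5) each $I_{\beta\alpha}$ is bounded and tends to $0$ along noncritical rays. So on all of $Z$,
$$F_\nu(z)=\int\frac{\mu_-e^{2izx}+\mu_+e^{2iz(1-x)}}{\chi(e^{iz})}\,\nu(dx)+\text{negligible}.\tag{15}$$

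Let $C_\ell$ denote either the sequence $\Gamma_\ell$ or, if $\xi_1\ne\xi_2$, the sequence $\gamma_{\ell,1}$. By (15), we only need the kernel
$$K_\ell(x)=\int_{C_\ell}\frac{e^{2izx}}{\chi(e^{iz})}\,dz .$$
By (7), at distance at least $\varepsilon$ from the poles,
$$\left|\frac{e^{2izx}}{\chi(e^{iz})}\right|\le Ce^{-2\hat x|\operatorname{Im}z|}.\tag{16}$$

First take $x=1/2$, where the integrand is $2\pi$-periodic. For the circles, the residue theorem gives
$$K_\ell(\tfrac12)=\frac{2\pi}{\mu(\xi_1-\xi_2)}.\tag{17}$$
The shifted arcs $\Gamma_\ell-2\pi\ell$, parametrized by $\operatorname{Im}z$, tend to the line $\operatorname{Re}z=R_0$. Dominated convergence and the substitution $\xi=e^{iz}$ give, for the arcs,
$$K_\ell(\tfrac12)\to\frac i\mu J,\qquad J=\int_0^{e^{iR_0}\infty}\frac{d\xi}{(\xi-\xi_1)(\xi-\xi_2)}=\begin{cases}\dfrac{i(\theta_2-\theta_1)}{\xi_1-\xi_2},&\xi_1\ne\xi_2,\\[2mm]-1/\xi_1,&\xi_1=\xi_2.\end{cases}\tag{18}$$
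The first value follows by partial fractions, since (2) implies
$$\int_0^{Xe^{iR_0}}\frac{d\xi}{\xi-\xi_j}=\log X-i(\theta_j-R_0-\pi)+o(1),\qquad X\to\infty .$$

All other points disappear in the mean.

**Lemma 4.** *If a finite measure $\nu$ satisfies (14), then $\int K_\ell\,d\nu$ has the $(C,1)$-limit $\nu(\{\frac12\})\lim K_\ell(\frac12)$.*

*Proof.* By (16), $|K_\ell(x)|\le C\min(\ell,1/\hat x)$. The shift $z\mapsto z+2\pi$ multiplies the integrand by $e^{4\pi ix}$. We claim that for $\ell\ge\ell_0$,
$$K_{\ell+1}(x)=e^{4\pi ix}K_\ell(x)+O(e^{-c\ell\hat x}).\tag{19}$$

For the circles this holds with no error. For the arcs, join the corresponding ends of $\Gamma_\ell+2\pi$ and $\Gamma_{\ell+1}$ by segments. These have bounded length and lie in $|\operatorname{Im}z|\ge c\ell$. No pole lies between the two arcs, because in any fixed horizontal strip both are within $o(1)$ of the line $\operatorname{Re}z=R_{\ell+1}$. Cauchy's theorem and (16) now give (19).

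Summing (19) over $\ell$ yields
$$(1-e^{4\pi ix})\sum_{\ell=\ell_0}^NK_\ell(x)=K_{\ell_0}(x)-K_{N+1}(x)+O(1/\hat x)=O(1/\hat x).$$
So the means $\Phi_N=N^{-1}\sum_{\ell=\ell_0}^NK_\ell$ satisfy
$$|\Phi_N(x)|\le C\min\Big(N,\ \frac1{\hat x},\ \frac1{N\hat x\,|\sin2\pi x|}\Big).$$
On $[\frac14,\frac34]$ they are bounded and tend to $0$ except at $x=\frac12$. This interval therefore contributes the stated limit.

Outside it, $|\sin2\pi x|\ge4\hat x$, so $|\Phi_N(x)|\le CN(1+N\hat x)^{-2}$. By Fubini's theorem,
$$\int\frac{N\,|\nu|(dx)}{(1+N\hat x)^2}=\int_0^\infty\frac{2N\,m(y/N)}{(1+y)^3}\,dy .$$
This tends to $0$ by dominated convergence, since (14) gives $Nm(y/N)\le Cy$ and $Nm(y/N)\to0$. ∎

*Proof of part (b).* Apply Lemma 4 to $\nu$ and to its reflection in the point $\frac12$. By (8), (13) and (15), together with (3), (17) and (18),
$$(C,1)\text{-}\lim\mathcal S(\Gamma_\ell)=\mathcal E+\frac h{2\pi}\,\mathfrak c\,J,$$
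and, if $\xi_1\ne\xi_2$,
$$(C,1)\text{-}\lim\mathcal S(\gamma_{\ell,1})=\frac h{2\pi}\,\mathfrak c\,\frac{-2\pi i}{\xi_1-\xi_2}.$$

If $\xi_1=\xi_2$, the first limit is the assertion. Otherwise the $(C,1)$-sum of (1) is the average of the $(C,1)$-limits of the two sequences (11). Hence
$$\mathfrak C=\mathfrak c\Big(J-\frac{\pi i}{\xi_1-\xi_2}\Big)=\mathfrak c\,\frac{i(\theta_2-\theta_1-\pi)}{\xi_1-\xi_2}.\qquad∎$$

## References

Theorem and remark numbers refer to the arXiv versions.

[GL] I. M. Gelfand, B. M. Levitan, *On a simple identity for the eigenvalues of a second-order differential operator*, Dokl. Akad. Nauk SSSR **88** (1953), 593–596.

[GN1] E. D. Galkovskii, A. I. Nazarov, *A general trace formula for the differential operator on a segment with the last coefficient perturbed by a finite signed measure*, Algebra i Analiz **30** (2018), no. 3, 30–54; arXiv:1612.02410.

[GN2] E. D. Galkovskii, A. I. Nazarov, *On the trace formula for higher-order ODO*, arXiv:1905.08558; published as *A trace formula for higher order ordinary differential operators*, Sb. Math. **212** (2021), no. 5, 676–697.

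[KPS] V. Kostrykin, J. Potthoff, R. Schrader, *Heat kernels on metric graphs and a trace formula*, arXiv:math-ph/0701009.

[N] M. A. Naimark, *Linear Differential Operators*, 2nd ed., Nauka, Moscow, 1969.

[NSZ] A. I. Nazarov, D. M. Stolyarov, P. B. Zatitskiy, *The Tamarkin equiconvergence theorem and a first-order trace formula for regular differential operators revisited*, J. Spectr. Theory **4** (2014), 365–389; arXiv:1210.8097.

[SS] A. M. Savchuk, A. A. Shkalikov, *Trace formula for Sturm–Liouville operators with singular potentials*, Math. Notes **69** (2001), 387–400.

[Sh] R. F. Shevchenko, *On the trace of a differential operator*, Soviet Math. Dokl. **6** (1965), 1183–1186.

[Z] A. Zygmund, *Trigonometric Series*, Vol. I, 2nd ed., Cambridge University Press, 1959.
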